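\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{application}[theorem]{Application}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimP}{dim_P}
\DeclareMathOperator{\dimB}{dim_B}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bM}{\mathbf M}
\newcommand{\bA}{\mathbf A}
\newcommand{\bb}{\mathbf b}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
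\newcommand{\eps}{\varepsilon}

\title[Covering numbers of random self-similar sets]{Sharp Covering Numbers and Packing Measures of Overlapping Random Self-Similar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Orgov\'anyi and Simon expressed the dimension $D$ of a randomized integer self-similar set through the pressure of its expectation matrices, assuming that these matrices are jointly primitive. We determine the covering numbers of such a set up to a bounded factor, with no assumption on the matrices. Almost surely on non-extinction, the number of sets of diameter $\delta$ needed to cover it is comparable to $\delta^{-D}(\log 1/\delta)^{-\kappa}$, with an explicit exponent $\kappa\in\{0,\frac12,1,\frac32\}$. The bounded factor cannot in general be replaced by a limit, even along the scales of the construction. In two phases, including the one where the pressure has an interior minimum, we also give a series test which decides whether a packing measure of the set is zero or infinite.
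\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the size of overlapping random self-similar sets, measured more finely than by their dimension. The sets are obtained by running a Galton--Watson process on the cylinders of an iterated function system (IFS) of the form
\begin{equation}\label{ifs}
\mathcal S=\Big\{S_i(x)=\frac xL+\underline t_i\Big\}_{i=1}^M,\qquad 2\le L\in\N,\quad \underline t_i\in\mathbb Q^d .
\end{equation}
Such systems are called \emph{integer self-similar IFSs}. A map may be listed several times. The reader may keep the following examples in mind.

\begin{example}\label{ex1}
The IFS $\{x/2+i\}_{i=0}^2$ describes a $45$-degree projection of the right-angled Sierpi\'nski gasket. It is the first running example of \cite{OS}.
\end{example}
\begin{example}\label{ex2}
The IFS $\{x/2+i+j\}_{i,j\in\{0,1\}}$ has four maps, and describes a $45$-degree projection of the dyadic subdivision of the square.
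\end{example}
\begin{example}\label{ex3}
The IFS $\{x/3+i\}_{i\in\{0,1,3\}}$ has exact overlaps, and its attractor is Lebesgue null.
\end{example}

The overlaps and the randomness are recorded by finitely many \emph{expectation matrices} $\bM_\theta$, which have a pressure function $P$. Suppose that no $\bM_\theta$ has a zero row or column, and that some product of these matrices is strictly positive. Under this hypothesis, called \emph{joint primitivity}, Orgov\'anyi and Simon \cite{OS} proved that the random attractor $\Lambda$ satisfies
\begin{equation}\label{dimformula}
\dimH\Lambda=\dimB\Lambda=\dimP\Lambda=D:=\min_{t\in[0,1]}\frac{P(t)}{\log L}
\end{equation}
almost surely on non-extinction. Let $\cN_\delta(\Lambda)$ be the least number of sets of diameter at most $\delta$ that cover $\Lambda$. Then \eqref{dimformula} gives $\cN_\delta(\Lambda)=\delta^{-D+o(1)}$.

We remove both the hypothesis and the $o(1)$. For every IFS \eqref{ifs} and every supercritical offspring distribution, almost surely on non-extinction there is $C<\infty$ such that
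\begin{equation}\label{cover}
C^{-1}\frac{\delta^{-D}}{(\log1/\delta)^{\kappa}}\le \cN_\delta(\Lambda)\le C\frac{\delta^{-D}}{(\log1/\delta)^{\kappa}}\qquad\text{for all }0<\delta<\tfrac12 .
\end{equation}
The exponent $\kappa$ is $0$, $\frac12$, $1$ or $\frac32$, and all four values occur. The full statement, which also sharpens the packing dimension part of \eqref{dimformula}, is Theorem \ref{main}.

\subsection{Setup and notation}
We write $[M]=\{1,\dots,M\}$. For a word $w=w_1\dots w_n$ we put $|w|=n$ and $S_w=S_{w_1}\circ\dots\circ S_{w_n}$. The norms $|x|$ of a vector and $\|\bM\|$ of a matrix are the sums of the absolute values of the entries. The row vectors $e_u$ and $\mathbf 1_U$ are the indicators of an index $u$ and of a set of indices $U$. We use the convention $0^0=0$.

The notation $x\lesssim y$ means $x\le Cy$, and $x\approx y$ means $x\lesssim y\lesssim x$. Implied constants, and the positive constants $c,C$, which may change from line to line, depend only on the model and on parameters fixed earlier. They are deterministic unless we say otherwise.

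\section{Model}
\subsection{Deterministic integer self-similar IFSs}
After a dilation we may assume that $\underline t_i\in\Z^d$. A coordinate in which all the translations agree can be deleted. We assume that there is no such coordinate, which only excludes the case of a one-point attractor.

Let $K$ be the attractor of $\mathcal S$. No cylinder $S_w(K)$ lies in a hyperplane parallel to a coordinate hyperplane. By Baire's theorem, the points of $K$ with no integer coordinate are therefore dense in $K$.

The \emph{basic cubes} $J^{(1)},\dots,J^{(N)}$ are the cubes $L(z+[0,1]^d)$, $z\in\Z^d$, whose interior meets $K$. Their indices are called \emph{types}, and their union $J$ contains $K$. Let $\Theta=\{0,\dots,L-1\}^d$. Subdividing $J^{(u)}$ repeatedly into $L^d$ congruent cubes gives the \emph{level-$n$ cubes} $J^{(u)}_\theta$, where $\theta\in\Theta^n$ is the \emph{address}. These have side $L^{1-n}$. The \emph{ancestors} of $J^{(u)}_\theta$ are the cubes $J^{(u)}_{\theta'}$ with $\theta'$ a prefix of $\theta$, including $\theta$ itself.

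For $w\in[M]^n$ and a type $v$, the set $S_w(J^{(v)})$ is a level-$n$ cube. If it equals $J^{(u)}_\theta$, then $S_w(J^{(v)}_{\theta'})=J^{(u)}_{\theta\theta'}$ for every $\theta'$. This coding is due to Ruiz \cite{Ruiz}, and it is the one used in \cite{OS}.

\subsection{Substitution random sets}
Fix a probability distribution on the subsets of $[M]$, and attach an independent sample $O_w$ to every finite word $w$. The sets of \emph{retained} words are
\[
\cE_0=\{\emptyset\},\qquad \cE_{n+1}=\{wi:\ w\in\cE_n,\ i\in O_w\},
\]
and the \emph{substitution random set} is $\Lambda=\bigcap_n\bigcup_{w\in\cE_n}S_w(J)$. A retained word \emph{survives} if it has retained extensions of every length. Let $\cF_n$ be the $\sigma$-algebra generated by $\cE_1,\dots,\cE_n$.

Put $p_i=\PP(i\in\cE_1)$ and $p_w=p_{w_1}\cdots p_{w_n}$. Maps with $p_i=0$ are discarded at the outset. We assume that
\[
s_0:=p_1+\dots+p_M>1,
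\]
so that \emph{non-extinction}, the event $\Lambda\ne\emptyset$, has positive probability. In the \emph{coin-tossing model} the letters are retained independently with a common probability $p$.

We say that \emph{exact overlaps occur} if there are $n$ and distinct $w,w'\in[M]^n$ with $S_w=S_{w'}$ and $\PP(w,w'\in\cE_n)>0$.

\section{Expectation matrices and the pressure function}
For $\theta\in\Theta^n$ the $N\times N$ \emph{expectation matrix} $\bM_\theta$ has entries
\[
M_\theta(u,v)=\sum\big\{p_w:\ w\in[M]^n,\ S_w(J^{(v)})=J^{(u)}_\theta\big\}.
\]
We have $\bM_{\theta\theta'}=\bM_\theta\bM_{\theta'}$. A product may vanish, but its non-zero entries lie between $e^{-Cn}$ and $e^{Cn}$.

\begin{definition}[Pressure function]
For $t\ge0$ let
\[
Z_n(t)=\sum_{\theta\in\Theta^n}\|\bM_\theta\|^t,\qquad P(t)=\lim_{n\to\infty}\frac1n\log Z_n(t).
\]
\end{definition}
The limit exists by submultiplicativity, and $P$ is convex and Lipschitz on $[0,\infty)$. Summing the $t$-th powers of the entries shows that
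\[
Z_n(t)\approx\sum_f\Big(\sum_{w\in[M]^n:\,S_w=f}p_w\Big)^t,
\]
where $f$ runs over the distinct $n$-fold compositions. So the normalizations made above do not affect $P$. It also follows that $P(1)=\log s_0$, that $P(t)\ge tP(1)$ on $[0,1]$, and that $P(0)\ge\log2$. In particular $D>0$.

By Lemma \ref{analytic} below, $P$ extends analytically to a neighbourhood of $[0,\infty)$. Put
\[
\lambda=P'(0),\qquad \eta=P'(1).
\]
Then $\lambda\le\eta$. We number the phases as in \cite{OS}. The table gives a point $\tau$ at which $P$ attains its minimum on $[0,1]$, and defines the exponent $\kappa$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
Phase & condition & $\tau$ & $\kappa$\\
\hline
(PH1) & $\lambda>0$ & $0$ & $0$\\
(PH2) & $\lambda=0<\eta$ & $0$ & $1/2$\\
(PH3) & $\lambda=0=\eta$ & $1$ & $1$ if exact overlaps occur, and $0$ if not\\
(PH4) & $\lambda<0<\eta$ & the zero of $P'$ & $3/2$\\
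(PH5) & $\lambda<0=\eta$ & $1$ & $1/2$\\
(PH6) & $\eta<0$ & $1$ & $0$\\
\hline
\end{tabular}
\end{center}
Throughout the note
\[
\vartheta=P(\tau)=D\log L,\qquad a_n=(n+1)^{-\kappa}e^{n\vartheta}.
\]

\section{The main theorem}
A \emph{gauge} is a non-decreasing function $\phi:(0,\infty)\to(0,\infty)$ with $\phi(0+)=0$. The packing measure $\mathcal P^\phi$ is recalled in Appendix \ref{app:pack}.

\begin{theorem}[Main theorem]\label{main}
Let $\Lambda$ be the substitution random set given by an integer self-similar IFS on $\R^d$ and an offspring distribution with $s_0>1$. Then $\E\,\cN_\delta(\Lambda)\approx\delta^{-D}(\log1/\delta)^{-\kappa}$ for $0<\delta<\frac12$, and the following statements hold.
\begin{enumerate}
\item Almost surely on non-extinction, \eqref{cover} holds with a finite random constant $C$, and so does the dimension formula \eqref{dimformula}.
\item Suppose that the model is in Phase (PH2) or (PH4). Let $\phi$ be a gauge such that $r^{-D}\phi(r)$ is non-increasing. Then almost surely on non-extinction
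\[
\mathcal P^\phi(\Lambda)=\begin{cases}0&\text{if }\sum_{n\ge1}n^{-3/2}L^{nD}\phi(L^{-n})<\infty,\\ \infty&\text{otherwise,}\end{cases}
\]
and in the second case $\Lambda$ is not $\sigma$-finite for $\mathcal P^\phi$.
\end{enumerate}
\end{theorem}

Part (1) says that the $\delta$-neighbourhood of $\Lambda$ has volume comparable to $\delta^{d-D}(\log 1/\delta)^{-\kappa}$. In particular, $\Lambda$ has positive Lebesgue measure exactly when $D=d$ and $\kappa=0$. In part (2), if $\phi(r)=r^D(\log1/r)^\beta$ for small $r$, then the measure is zero for $\beta<\frac12$ and infinite for $\beta\ge\frac12$.

One might hope to replace \eqref{cover} by convergence, at least along $\delta=L^{-n}$. This is false.

\begin{proposition}\label{nolimit}
There is a model in Phase (PH4), with $d=1$ and jointly primitive expectation matrices, for which $\cN_{L^{-n}}(\Lambda)/a_n$ does not converge in distribution.
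\end{proposition}

\begin{application}[Example \ref{ex1}]
In the coin-tossing model with $p>\frac13$ we have $\bM_\theta=p\mathbf B_\theta$, where
\[
\mathbf B_0=\begin{bmatrix}1&0\\1&1\end{bmatrix},\qquad \mathbf B_1=\begin{bmatrix}1&1\\0&1\end{bmatrix}.
\]
Thus $P(t)=\widehat P(t)+t\log p$, where $\widehat P$ is the pressure of $\{\mathbf B_0,\mathbf B_1\}$. Here $\widehat P(0)=\log2$ and $\widehat P(1)=\log 3$. The spectral radius of $\mathbf B_0\mathbf B_1$ exceeds $(3/2)^2$, so $\widehat P$ is not affine. Being analytic, it is strictly convex. Hence
\[
p_-:=e^{-\widehat P'(1)}<\tfrac23<p_+:=e^{-\widehat P'(0)}.
\]
Computations of Pollicott and Vytnova, reported in \cite{OS}, place $p_+$ in $[0.672,0.673]$. We get $\kappa=\frac32$ for $p_-<p<p_+$, $\kappa=\frac12$ at the two endpoints, and $\kappa=0$ for all other $p$.
\end{application}

\begin{application}[Example \ref{ex2}]
In the coin-tossing model with $p=\frac12$, all column sums of both matrices equal $1$. So $P\equiv\log2$, and exact overlaps occur. The $\delta$-neighbourhood of this projection of Mandelbrot percolation therefore has length comparable to $1/\log(1/\delta)$, almost surely on non-extinction.
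\end{application}

\begin{application}[Example \ref{ex3}]
There are only eight distinct two-fold compositions, so $P(0)<\log3$. Hence some product of expectation matrices vanishes, and joint primitivity fails for every offspring distribution. Theorem \ref{main} still applies.
\end{application}

\section{Earlier work, interpretation of the exponents}
\subsection{Historical overview}
For coordinate projections of random carpets there is a single type, and \eqref{dimformula} is due to Dekking and Grimmett \cite{DG} and Falconer \cite{Fal}. Barral and Feng \cite{BF} gave a variational proof, and Barral and Brunet \cite{BB} allowed unequal contraction ratios. The matrix formula is the main theorem of \cite{OS}, which is the closest work to ours. These results concern the exponent $D$.

The expected covering number is, up to a factor comparable to $L^{dn}$, the probability that a branching process in a random environment survives $n$ generations. For one type, the factors $1$, $n^{-1/2}$ and $n^{-3/2}$ in this probability are classical: see Kozlov \cite{Koz}, Dekking \cite{Dek}, Guivarc'h and Liu \cite{GL}, and Geiger, Kersting and Vatutin \cite{GKV}. The factor $n^{-1}$ is that of Kolmogorov's estimate for critical processes. So for $N=1$ our estimate of the expectation is essentially known.

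Multitype versions were obtained by Le Page, Peign\'e and Pham \cite{LPP}, Vatutin and Wachtel \cite{VW}, and Peign\'e and Pham \cite{PPh}, among others. These papers assume that the entries of each mean matrix are comparable to one another, which already fails in Example \ref{ex1}. For the length of projections averaged over directions, the rate $1/\log(1/\delta)$ was found in random models by Peres and Solomyak \cite{PS}; see also Chang, Shmerkin and Suomala \cite{CSS}.

What we add is the estimate for all integer self-similar systems, its almost sure form, and the packing measure test. We do not treat Hausdorff measures, nor packing measures in the other four phases.

\subsection{Meaning of the exponents}
The following picture guides the proof. Along the ancestors of a cube, the logarithm of the expected number of cylinders moves like a random walk. If cubes are weighted by the $\tau$-th power of this expected number, the walk has drift $P'(\tau)$. In (PH2) the cubes that matter are those whose walk stays above its initial value. In (PH5) the walk must stay above its final value. Either requirement costs $n^{-1/2}$. In (PH4) both are needed, so the walk is an excursion, which costs $n^{-3/2}$. In (PH3) the walk does not fluctuate.

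We use several known devices. The choice of a largest set of types in Section \ref{sec:blocks} comes from the theory of finite type measures \cite{Feng,HHM}. Lemma \ref{analytic} combines operator renewal theory \cite{Sar} with the spectral method \cite{HH}. Cutting a conditioned walk into three parts is standard (see \cite{AS}), as is rotating a bridge at its minimum \cite{Ver}.

\section{Preliminaries}
\subsection{Irreducibility}
Since $K$ meets the interior of each basic cube, there are words $w_u$ of a common length $r$ with
\begin{equation}\label{inside}
S_{w_u}(J)\subset\operatorname{int}J^{(u)}.
\end{equation}
So for all types $u,v$ some $\theta\in\Theta^r$ has $M_\theta(u,v)>0$. By looking at largest entries, we find for any two addresses $\alpha,\beta$ some $\theta\in\Theta^r$ with
\begin{equation}\label{qm}
\|\bM_{\alpha\theta\beta}\|\gtrsim\|\bM_\alpha\|\,\|\bM_\beta\|.
\end{equation}

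\begin{lemma}\label{gap}
Fix $t\ge0$. Then $Z_n(t)\approx e^{nP(t)}$. Let $\Gamma$ be a non-empty word with $\bM_\Gamma\ne0$, and let $Z'_n(t)$ be the part of $Z_n(t)$ coming from words which do not contain $\Gamma$ as a subword. Then $Z_n'(t)\lesssim e^{n(P(t)-c)}$.
\end{lemma}
\begin{proof}
We have $Z_{n+k}\le Z_nZ_k$ and, by \eqref{qm}, $Z_{n+r+k}\gtrsim Z_nZ_k$. Fekete's lemma gives the first claim.

The sequence $Z'_n$ is also submultiplicative. If the second claim fails, then $Z'_n\ge e^{nP(t)}$ for all $n$. For $\alpha,\beta$ avoiding $\Gamma$ with $|\alpha|+|\beta|=n$, use \eqref{qm} twice to form a word $\alpha\theta\Gamma\theta'\beta$. The first occurrence of $\Gamma$ in this word determines $|\alpha|$ up to a bounded error. Hence
\[
Z_{n+2r+|\Gamma|}\gtrsim\sum_{k=0}^nZ'_kZ'_{n-k}\ge ne^{nP(t)},
\]
which contradicts the first claim.
\end{proof}

\subsection{Blocks}\label{sec:blocks}
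We now construct a substitute for a strictly positive product. For a set $U$ of types let
\[
U\cdot\theta=\{v:\ M_\theta(u,v)>0\text{ for some }u\in U\}.
\]
A \emph{state} is a non-empty set of the form $\{u\}\cdot\theta$, where $\theta$ may be empty. Fix a state $V$ of the largest cardinality. By irreducibility, for each type $u$ there is a non-empty word $\beta_u$ with $\{u\}\cdot\beta_u\supset V$. By maximality,
\begin{equation}\label{sync}
U\cdot\beta_u=V\qquad\text{for every state }U\ni u.
\end{equation}

\begin{lemma}\label{words}
\begin{enumerate}
\item There is a non-empty word $\gamma$ such that $V\cdot\gamma=V$, and $\{u\}\cdot\gamma\in\{\emptyset,V\}$ for all $u\in V$.
\item Let $\zeta$ be a word with $V\cdot\zeta\neq\emptyset$. There is a word $\Gamma$ with $\bM_\Gamma\ne0$ and the following property. For every state $U$ with $U\cdot\Gamma\ne\emptyset$, the word $\Gamma$ has a prefix $\Gamma'\zeta$ with $U\cdot\Gamma'=V$.
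\end{enumerate}
\end{lemma}
\begin{proof}
(1) Start with $\gamma=\beta_u$ for some $u\in V$. If some $u\in V$ has $\{u\}\cdot\gamma\notin\{\emptyset,V\}$, pick $v\in\{u\}\cdot\gamma\subset V$ and append $\beta_v$. By \eqref{sync} this preserves $V\cdot\gamma=V$ and decreases the number of such $u$.

(2) Start with the empty word and go through the states $U$ one by one. If the current word $\Gamma$ has $U\cdot\Gamma\ne\emptyset$, pick $u\in U\cdot\Gamma$ and append $\beta_u\zeta$. The last state for which something was appended shows that $\bM_\Gamma\neq0$.
\end{proof}

A \emph{block} is a word $b=b'\gamma$ with $V\cdot b'=V$ which has no proper prefix of this form. A \emph{block word} $\bb=b_1\dots b_m$ is a concatenation of blocks, possibly empty. Its splitting into blocks is unique, and $V\cdot\bb=V$. The length $|\bb|$ always counts letters of $\Theta$. Let $\Omega_n$ be the set of block words of length $n$, and let $\ell$ be the greatest common divisor of the lengths of the blocks.

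Let $\bA_\bb$ be the $V\times V$ submatrix of $\bM_\bb$. Then $\bA_{\bb\bb'}=\bA_\bb\bA_{\bb'}$. Every row of $\bA_\gamma$ is zero or strictly positive. Let $C_0$ bound the ratios of entries within its non-zero rows, and put
\[
\mathcal C=\{x\in(0,\infty)^V:\ |x|=1,\ x_u\le C_0x_v\text{ for all }u,v\in V\},\qquad x\cdot\bb=\frac{x\bA_\bb}{|x\bA_\bb|}.
\]
We equip the compact set $\mathcal C$ with the Hilbert metric. For a block $b=b'\gamma$, the $V\times V$ submatrix of $\bM_{b'}$ has no zero column, so it does not expand this metric. The matrix $\bA_\gamma$ contracts it strictly, by Birkhoff's theorem \cite{Bir}. Thus the maps $x\mapsto x\cdot b$ are uniform contractions of $\mathcal C$ into itself. The functions $x\mapsto\log|x\bA_\bb|$ are $1$-Lipschitz.

Let $x_*\in\mathcal C$ be the constant vector, and define $X(\bb)=\log|x_*\bA_\bb|$. Then
\begin{equation}\label{qa}
X(\bb\bb')=X(\bb)+X(\bb')+O(1),\qquad |X(\bb)|\lesssim|\bb|.
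\end{equation}

Fix $\Gamma$ as in Lemma \ref{words}(2) for $\zeta=\gamma$. Let $\mathcal W$ consist of the empty word and the words which avoid $\Gamma$ once their last letter is removed. Every block belongs to $\mathcal W$. By Lemma \ref{gap}, for each $t\ge0$ there is $c>0$ with
\begin{equation}\label{tail}
\sum_{\alpha\in\mathcal W}\|\bM_\alpha\|^te^{-(P(t)-c)|\alpha|}<\infty .
\end{equation}
If $\{u\}\cdot\theta\ne\emptyset$, then either $\theta\in\mathcal W$, or
\begin{equation}\label{decomp}
\theta=\alpha\bb\beta,\qquad \alpha,\beta\in\mathcal W,\quad \{u\}\cdot\alpha=V,\quad\bb\text{ a block word}.
\end{equation}
Indeed, let $\alpha$ be the shortest prefix $\alpha'\gamma$ with $\{u\}\cdot\alpha'=V$, and then remove as many blocks as possible.

\subsection{Analyticity of the pressure}
\begin{lemma}\label{analytic}
Fix $t\ge0$. The pressure extends analytically to a complex neighbourhood of $t$. There is an analytic function $H$ with $H(t)>0$ such that, uniformly for $s$ in this neighbourhood and $n\in\ell\N$,
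\[
\sum_{\bb\in\Omega_n}e^{sX(\bb)}=H(s)e^{nP(s)}+O(e^{n(P(t)-c)}).
\]
\end{lemma}
\begin{proof}
On the Lipschitz functions on $\mathcal C$ consider the operators
\[
\cL_{z,s}f(x)=\sum_{b\text{ block}}z^{|b|/\ell}e^{-P(t)|b|}\,|x\bA_b|^sf(x\cdot b).
\]
By \eqref{tail} they are bounded and depend analytically on $(z,s)$ for $|z|<1+\eps$ and $|s-t|<\eps$. For small $z$,
\begin{equation}\label{gf}
(I-\cL_{z,s})^{-1}1(x_*)=\sum_{m\ge0}\cL_{z,s}^m1(x_*)=\sum_{n}z^{n/\ell}e^{-nP(t)}\sum_{\bb\in\Omega_n}e^{sX(\bb)}.
\end{equation}

For $z>0$ and real $s$, this is the transfer operator of a family of uniform contractions, with positive summable weights whose logarithms are uniformly Lipschitz. By the Ruelle--Perron--Frobenius theorem its spectral radius $\rho(z,s)$ is a simple eigenvalue with a strictly positive eigenfunction, and the rest of the spectrum lies in a smaller disc. For this and the perturbation theory used below we refer to \cite{HH}. In particular $\rho$ is analytic near $(1,t)$, and $\partial_z\rho(1,t)>0$.

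At $s=t$ the series \eqref{gf} converges for $0<z<1$, by the definition of $P$. It diverges at $z=1$, since otherwise \eqref{tail} and \eqref{decomp} would give $\sum_nZ_n(t)e^{-nP(t)}<\infty$. Hence $\rho(1,t)=1$. Let $h$ be the corresponding positive eigenfunction.

Next we show that $I-\cL_{z,t}$ is invertible when $|z|\le1$ and $z\ne1$. Uniform contraction gives the Doeblin--Fortet inequality
\[
\|\cL_{z,t}^mf\|_{\rm Lip}\lesssim e^{-cm}\|f\|_{\rm Lip}+\|f\|_\infty,
\]
so the essential spectral radius is less than one. Suppose that $\cL_{z,t}f=f\neq0$. Let $\mathcal C'$ be the closed set where $|f/h|$ is maximal. Equality in the triangle inequality gives
\[
(f/h)(x)=z^{|b|/\ell}(f/h)(x\cdot b)\quad\text{and}\quad x\cdot b\in\mathcal C'
\]
for all $x\in\mathcal C'$ and all blocks $b$. So $\mathcal C'$ contains the fixed point of each block. Thus $z^{|b|/\ell}=1$ for all $b$, and $z=1$.

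By the implicit function theorem, $\rho(z,s)=1$ has an analytic solution $z(s)$ with $z(t)=1$. After decreasing $\eps$, the only singularity of \eqref{gf} in $|z|\le1+\eps$ is a simple pole at $z(s)$, for all $s$ close to $t$. By Cauchy's formula the coefficient of $z^{n/\ell}$ is $H(s)z(s)^{-n/\ell}+O(e^{-cn})$. Here $H(t)>0$, because the leading eigenprojection is positive and $\partial_z\rho(1,t)>0$.

Finally, let $s\ge0$ be close to $t$. The identity $\rho(1,t)=1$, applied with $s$ in place of $t$, reads $z(s)=e^{-\ell(P(s)-P(t))}$. This formula defines the analytic extension of $P$.
\end{proof}

\subsection{Fluctuation estimates}
Give a block word the weight
\[
\omega(\bb)=e^{\tau X(\bb)-\vartheta|\bb|},
\]
and let the weight of a set of block words be the sum of the weights of its elements. By \eqref{qa}, Lemma \ref{gap} and \eqref{tail},
\begin{equation}\label{weights}
\omega(\bb\bb')\approx\omega(\bb)\omega(\bb'),\qquad\omega(\Omega_n)\lesssim1,\qquad\sum_{b\text{ block}}\omega(b)e^{c|b|}<\infty.
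\end{equation}
For $\bb=b_1\dots b_m$ put
\[
\Delta^-(\bb)=-\min_{0\le j\le m}X(b_1\dots b_j),\qquad\Delta^+(\bb)=X(\bb)+\Delta^-(\bb).
\]
These are the heights of the two ends of the walk above its minimum. By \eqref{qa}, $\Delta^+(\bb)=\max_jX(b_{j+1}\dots b_m)+O(1)$.

\begin{lemma}\label{fluct}
In Phases (PH2), (PH4) and (PH5) we have, for all $n\ge0$ and $y\ge1$,
\begin{align}
\omega\{\bb\in\Omega_n:\Delta^-\le y\}+\omega\{\bb\in\Omega_n:\Delta^+\le y\}&\lesssim y\,(n+1)^{-1/2},\label{one}\\
\omega\{\bb\in\Omega_n:\Delta^-\le y,\ \Delta^+\le y\}&\lesssim y^3(n+1)^{-3/2}.\label{two}
\end{align}
Moreover, there is $y_0$ such that for all large $n\in\ell\N$
\begin{equation}\label{three}
\omega\{\bb\in\Omega_n:\Delta^-\le y_0,\ \Delta^+\le y_0\}\gtrsim n^{-3/2}.
\end{equation}
\end{lemma}
\begin{proof}
In these phases $P'(\tau)=0$ and $P$ is not constant. We use the notation of the previous proof with $t=\tau$.

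\emph{Step 1: the variance is positive.} The numbers
\[
\pi(x,\bb)=e^{-\vartheta|\bb|}|x\bA_\bb|^\tau h(x\cdot\bb)/h(x)
\]
define a Markov chain on $\mathcal C$: choose the block $b_j$ with probability $\pi(x_{j-1},b_j)$ and move to $x_j=x_{j-1}\cdot b_j$. Its transition operator $T$ is conjugate to $\cL_{1,\tau}$, so it has a spectral gap. Start the chain from its stationary measure $\nu$, and write $\mathbf P,\mathbf E$ for its law and expectation. Then $\mathbf P(b_1\dots b_m=\bb)\approx\omega(\bb)$.

Put $\xi_j=\log|x_{j-1}\bA_{b_j}|$, so that $X(b_i\dots b_j)=\xi_i+\dots+\xi_j+O(1)$. Differentiating $\rho(z(s),s)=1$ gives
\[
\mathbf E\xi_1=P'(\tau)\,\mathbf E|b_1|=0,\qquad \sigma^2:=\lim_m\tfrac1m\mathbf E(\xi_1+\dots+\xi_m)^2=P''(\tau)\,\mathbf E|b_1|.
\]
Let $\psi$ be a Lipschitz solution of $\psi-T\psi=\mathbf E[\xi_1\mid x_0=\cdot\,]$. Then $\sigma^2=\mathbf E(\xi_1+\psi(x_1)-\psi(x_0))^2$. If this vanished, we would have $\log|x\bA_b|=\psi(x)-\psi(x\cdot b)$ for all blocks $b$ and all $x$ in the support of $\nu$. That support is invariant, so $X$ would be bounded, and $P$ would be constant by Lemma \ref{analytic}. Hence $\sigma^2>0$ and $P''(\tau)>0$.

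\emph{Step 2: local estimates.} For small real $u$ and $n\in\ell\N$, Lemma \ref{analytic} gives
\[
\sum_{\bb\in\Omega_n}\omega(\bb)e^{iuX(\bb)}=H(\tau+iu)\,e^{-n(P''(\tau)u^2/2+O(|u|^3))}+O(e^{-cn}).
\]
Let $F$ be continuous and integrable, with Fourier transform supported in a sufficiently small neighbourhood of $0$. Fourier inversion shows that $\sum_{\Omega_n}\omega(\bb)F(X(\bb)-y)=O(n^{-1/2})$ uniformly in $y$. It also shows that $\sqrt n\sum_{\Omega_n}\omega(\bb)F(X(\bb))$ tends to a fixed positive multiple of $\int F$.

Apply the first statement to $F_0(x)=(\sin(\eps x)/\eps x)^4$. Apply the second to $(1-x^2/y_1^2)F_0(x)$, which is at most the indicator of $[-y_1,y_1]$ and has positive integral for large $y_1$. We obtain
\begin{equation}\label{local}
\sup_y\omega\{\bb\in\Omega_n:|X-y|\le1\}\lesssim n^{-1/2},\qquad\omega\{\bb\in\Omega_n:|X|\le y_1\}\gtrsim n^{-1/2}.
\end{equation}
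The first bound holds for all $n\geq1$, and the second for large $n\in\ell\N$. No non-lattice condition is needed.

\emph{Step 3: a fixed number of blocks.} Fix $m$, and reveal $b_1,\dots,b_m$ one at a time, either from the left or from the right. Let $U_j$ be the conditional expectation of $X(b_1\dots b_m)$ after $j$ blocks have been revealed. We claim that $U_j$ differs by $O(1)$ from the value of $X$ on the revealed block word.

From the left this holds because $\mathbf E[\xi_i\mid x_0,b_1,\dots,b_j]=O(e^{-c(i-j)})$ for $i>j$. From the right, condition on $b_{k+1}\dots b_m=\bb$, and put $f=\pi(\cdot,\bb)/\int\pi(\cdot,\bb)\,d\nu$. This function has mean one and uniformly bounded Lipschitz norm. So for $i\le k$ the conditional mean of $\xi_i$ is
\[
\mathbf E\big[\xi_i\,(T^{k-i}f)(x_i)\big]=O(e^{-c(k-i)}).
\]
This proves the claim.

In either direction, the conditional law of the next $k$ blocks is comparable to $\omega$, uniformly in $k$. Since $\sigma^2>0$, we can fix $k$ so large that the increments of the martingale $(U_{jk})_j$ have conditional variance at least one. They have a uniformly bounded conditional exponential moment by \eqref{weights}. Lemma \ref{ballot}, applied from the left to $y+C+U_{jk}$ and from the right to $y+C-U_{jk}$, gives
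\begin{equation}\label{fixedm}
\omega\{b_1\dots b_m:\Delta^-\le y\}+\omega\{b_1\dots b_m:\Delta^+\le y\}\lesssim y\,m^{-1/2}.
\end{equation}

\emph{Step 4: upper bounds.} Let $n$ be large and $m=\lfloor\eps n\rfloor$. By \eqref{weights}, the words with at most $m$ blocks and length at least $n/4$ have weight at most $C^me^{-cn}$. For small $\eps$ this is exponentially small. So, outside a set of exponentially small weight, every $\bb\in\Omega_n$ is of the form $\bb'\bb''\bb'''$, where $\bb'$ and $\bb'''$ have $m$ blocks each and $|\bb''|\ge n/2$.

If $\Delta^-(\bb)\le y$, then $\Delta^-(\bb')\le y$. If $\Delta^+(\bb)\le y$, then $\Delta^+(\bb''')\lesssim y$. If both hold, then for given $\bb',\bb'''$ the value $X(\bb'')$ lies in an interval of length $O(y)$. The outer parts determine $|\bb''|$. Hence \eqref{one} and \eqref{two} follow from \eqref{weights}, \eqref{local} and \eqref{fixedm}.

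\emph{Step 5: the lower bound.} Let $\bb\in\Omega_n$ satisfy $|X(\bb)|\le y_1$. Write $\bb=\bb'\bb''$ with $X(\bb')=-\Delta^-(\bb)$. By \eqref{qa}, the rotated word $\bb''\bb'$ has $\Delta^-,\Delta^+\le y_0$ for a constant $y_0$, and its weight is comparable to $\omega(\bb)$. The rotation is at most $n$-to-one, so \eqref{three} follows from \eqref{local}.
\end{proof}

\subsection{Hitting probabilities}
A level-$n$ cube $Q$ is \emph{hit} if $Q=S_w(J^{(v)})$ for some type $v$ and some surviving $w\in\cE_n$. Ancestors of hit cubes are hit. Let $Y_n$ be the number of hit cubes of level $n$. These cubes cover $\Lambda$, and each lies within distance $CL^{-n}$ of $\Lambda$. Therefore
\begin{equation}\label{YN}
Y_n\approx\cN_\delta(\Lambda)\quad\text{for }L^{-n-1}\le\delta\le L^{-n},\qquad\text{and so}\qquad Y_{n+1}\approx Y_n.
\end{equation}
The cube is \emph{hit centrally} if $w$ and $v$ can be chosen so that $ww_v$ survives. By \eqref{inside}, its interior then contains a closed ball of radius $cL^{-n}$ centred in $\Lambda$.

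For $Q=J^{(u)}_\theta$ define
\[
m(Q)=|e_u\bM_\theta|,\qquad R(Q)=\sum_{\theta=\theta'\theta''}|\mathbf 1_{\{u\}\cdot\theta'}\bM_{\theta''}|,
\]
where the sum runs over all $|\theta|+1$ ways of cutting $\theta$ in two.

\begin{lemma}\label{hit}
If $m(Q)>0$, then
\[
\frac{m(Q)}{R(Q)}\lesssim\PP(Q\text{ is hit centrally})\le\PP(Q\text{ is hit})\le\min\{m(Q'):Q'\text{ is an ancestor of }Q\}.
\]
\end{lemma}
\begin{proof}
Let $I$ be the set of words $w$ with $S_w(J^{(v)})=Q$ for some $v$, and let $G$ be the number of retained words in $I$. Then $\E G=m(Q)$. Applying this to the ancestors of $Q$ gives the upper bound.

If $w,w'\in I$ have longest common prefix $a$ and $w'=aw''$, then both are retained with probability at most $p_wp_{w''}/\min_ip_i$. Cut $\theta=\theta'\theta''$ with $|\theta'|=|a|$. There is exactly one type $v$ with $S_a(J^{(v)})=J^{(u)}_{\theta'}$, and it belongs to $\{u\}\cdot\theta'$. The sum of $p_{w''}$ over $aw''\in I$ is $|e_v\bM_{\theta''}|$. Hence $\E G^2\lesssim m(Q)R(Q)$, and $\PP(G>0)\gtrsim m(Q)/R(Q)$ by Cauchy--Schwarz.

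Finally, given $\cF_{|\theta|}$ and a retained word $w\in I$, each $ww_v$ survives with probability bounded below.
\end{proof}

\section{Proof of Theorem \ref{main}}
We first show that
\begin{equation}\label{mean}
\E Y_n\approx a_n,
\end{equation}
treating the two inequalities separately. We then pass to almost sure bounds, and finally to the packing measure.

\subsection{Proof of the upper bound in \eqref{mean}}
Lemma \ref{hit} gives $\PP(Q\text{ is hit})\le m(Q)^\tau$, so $\E Y_n\lesssim Z_n(\tau)\lesssim e^{n\vartheta}$. This settles the cases with $\kappa=0$.

\smallskip
\textbf{Phases (PH2), (PH4), (PH5).} By \eqref{tail}, cubes with address in $\mathcal W$ contribute $O(e^{n(\vartheta-c)})$. For any other cube with $m(Q)>0$, write the address as $\alpha\bb\beta$, as in \eqref{decomp}. Put $y=\log\|\bM_\alpha\|$, $y'=\log\|\bM_\beta\|$, and
\[
E=y+X(\bb)+y',\qquad\mu=\min\{0,\ y-\Delta^-(\bb),\ E\}.
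\]
By Lemma \ref{hit},
\[
\PP(Q\text{ is hit})\lesssim e^\mu=e^{\tau E}\,e^{(1-\tau)\mu}\,e^{-\tau(E-\mu)}.
\]
Let $j=1+|\alpha|+|\beta|$. Since $|y|,|y'|\le Cj$, we have $-\mu\ge(\Delta^--Cj)_+$ and $E-\mu\ge(\Delta^+-Cj)_+$. Lemma \ref{fluct} gives
\[
\sum_{\bb\in\Omega_k}\omega(\bb)\exp\big(-(1-\tau)(\Delta^--Cj)_+-\tau(\Delta^+-Cj)_+\big)\lesssim j^3(k+1)^{-\kappa}.
\]
Here we use \eqref{one} if $\tau\in\{0,1\}$, and \eqref{two} if $0<\tau<1$. Summing over $\alpha,\beta$ by means of \eqref{tail}, we conclude that
\[
\E Y_n\lesssim e^{n\vartheta}\sum_{j=1}^{n+1}e^{-cj}j^3(n-j+2)^{-\kappa}\lesssim a_n.
\]

\smallskip
\textbf{Phase (PH3) with exact overlaps.} By analyticity $P\equiv\vartheta$ on $[0,\infty)$. Letting $t\to\infty$ shows that $\max_{\theta\in\Theta^n}\|\bM_\theta\|$ has exponential growth rate at most zero. By \eqref{qm} and Fekete's lemma,
\begin{equation}\label{bounded}
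\sup_\theta\|\bM_\theta\|<\infty .
\end{equation}
This conclusion does not use the overlaps.

Let $w\ne w'$ give an exact overlap that occurs. Fix $u_0\in V$ and a type $v_0$. Write $S_{w_{u_0}w}(J^{(v_0)})=J^{(u_0)}_{\theta_0}$, and let $\zeta=\theta_0\beta_{v_0}$. By \eqref{sync}, $V\cdot\zeta=\{v_0\}\cdot\beta_{v_0}=V$. So for each $v\in V$, with positive probability, two distinct retained words send $J^{(v)}$ to $J^{(u_0)}_\zeta$.

Now let $Q=J^{(u)}_\theta$ have level $n$ and $m(Q)>0$. Put
\[
x_k=e_u\bM_{\theta_1\dots\theta_k},\qquad q_k(v)=\PP\big(J^{(v)}_{\theta_{k+1}\dots\theta_n}\text{ is hit}\big),\qquad f_k=\sum_vx_k(v)q_k(v).
\]
Then $f_0=\PP(Q\text{ is hit})$. The union bound gives $q_k\le\bM_{\theta_{k+1}}q_{k+1}$, so $f_k$ is non-decreasing.

Suppose that $\theta$ has a prefix $\theta'\gamma\zeta$ with $\{u\}\cdot\theta'=V$. Let $k=|\theta'\gamma|$, $k'=k+|\zeta|$ and $\bar q=\max_{v\in V}q_{k'}(v)$. For $r_i\in[0,1]$ we have $1-\prod_i(1-r_i)\le\sum_ir_i-r_1r_2$. By the choice of $\zeta$ and the independence of subtrees, it follows that
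\[
q_k(u_0)\le(\bM_\zeta q_{k'})(u_0)-c\bar q^{\,2}.
\]
Since $x_k/|x_k|\in\mathcal C$, we have $x_k(u_0)\gtrsim|x_{k'}|$. Also $f_{k'}\le|x_{k'}|\bar q$, and $|x_{k'}|\lesssim1$ by \eqref{bounded}. Hence $f_k\le f_{k'}-cf_{k'}^2$, and so $1/f_k\ge1/f_{k'}+c$.

Let $\Gamma_1$ be given by Lemma \ref{words}(2) for the word $\gamma\zeta$. We have shown that $\PP(Q\text{ is hit})\lesssim1/j$ if $\theta$ contains $j$ disjoint copies of $\Gamma_1$. By Lemma \ref{gap} with $t=0$, the number of $\theta\in\Theta^n$ with $\bM_\theta\neq0$ and fewer than $\eps n$ such copies is at most
\[
\sum_{j\le\eps n}\binom njC^{j+1}e^{n(\vartheta-c)}.
\]
For small $\eps$ this is $O(e^{n\vartheta}/n)$. The remaining $O(e^{n\vartheta})$ cubes with $m(Q)>0$ are each hit with probability $O(1/n)$. Thus $\E Y_n\lesssim a_n$.

\subsection{Proof of the lower bound in \eqref{mean}}
By \eqref{YN} it suffices to consider large $n\in\ell\N$. We begin with three observations.

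First, for a non-empty block word $\bb$, let $Q(\bb)$ be a cube $J^{(u)}_\bb$, $u\in V$, with the largest value of $m$. Grouping the terms of $R$ according to the block in which the cut falls, and using \eqref{qa}, we get
\begin{equation}\label{Xi}
m(Q(\bb))\approx e^{X(\bb)},\qquad R(Q(\bb))\lesssim e^{X(\bb)}\,\Xi(\bb),\qquad\Xi(\bb):=\sum_{\bb=\bb'b\bb''}e^{C_1|b|-X(\bb')}.
\end{equation}
The sum has one term for each block of $\bb$, and $C_1$ is a constant.

Second, choose a type $v$ uniformly, and independent letters $i_1,i_2,\dots$ with law $(p_i/s_0)_i$. The auxiliary random cube $Q_n=S_{i_n}\circ\dots\circ S_{i_1}(J^{(v)})$ equals a given level-$n$ cube $Q$ with probability $m(Q)/(Ns_0^n)$. So Lemma \ref{hit} gives
\begin{equation}\label{spine}
\E Y_n\gtrsim s_0^n\,\E\big[1/R(Q_n)\big].
\end{equation}
Write $Q_n=J^{(u_n)}_{\theta^n}$. For $k\le n$ we have $\theta^n=\theta'\theta^k$ with $u_k\in\{u_n\}\cdot\theta'$. Hence $R(Q_n)$ is non-decreasing in $n$, and
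\begin{equation}\label{Rbounds}
\sum_{k\le n}m(Q_k)\le R(Q_n)\le\sum_{k\le n}\|\bM_{\theta^k}\|.
\end{equation}

Third, by irreducibility and Lemma \ref{gap}, a cube with $m>0$ contains $\approx e^{kP(0)}$ cubes with $m>0$ lying $k\ge r$ levels deeper. Write $n(Q)$ for the level of $Q$. Counting cubes at a deep level gives
\begin{equation}\label{kraft}
\sum_{Q\in\mathcal A}e^{-n(Q)P(0)}\lesssim e^{-n(Q')P(0)}
\end{equation}
for any family $\mathcal A$ of subcubes of a cube $Q'$ which have $m>0$ and disjoint interiors.

\smallskip
\textbf{Phase (PH1).} Here $\tau=0$. Since $P'(0)>0$, Lemma \ref{analytic} gives $\sum_{\Omega_k}e^{-\eps X}\lesssim e^{k(\vartheta-c)}$ for a small fixed $\eps\in(0,1)$. We bound $\Xi^\eps$ by the sum of the $\eps$-th powers of its terms. Then \eqref{weights} yields $\sum_{\Omega_n}\Xi^\eps\lesssim e^{n\vartheta}\approx\#\Omega_n$. So $\Xi$ is bounded on at least half of $\Omega_n$. By \eqref{Xi} and Lemma \ref{hit}, $\E Y_n\gtrsim e^{n\vartheta}$.

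\smallskip
\textbf{Phase (PH6).} Here $e^\vartheta=s_0$. Choose $\eps\in(0,1)$ with $P(1+\eps)<P(1)$. By \eqref{Rbounds},
\[
\E R(Q_n)^\eps\lesssim\sum_ks_0^{-k}Z_k(1+\eps)\lesssim1.
\]
Now \eqref{spine} gives $\E Y_n\gtrsim s_0^n$.

\smallskip
\textbf{Phase (PH3).} Again $e^\vartheta=s_0$. By \eqref{bounded} we have $R(Q_n)\lesssim n$, so $\E Y_n\gtrsim s_0^n/n$. If exact overlaps do not occur, then almost surely the cubes $S_w(J^{(1)})$, $w\in\cE_n$, are distinct. In that case $\E Y_n\gtrsim s_0^n$.

\smallskip
The other three phases rest on the following lemma, which is also the key to the packing measure. Given $A>1$, call a cube \emph{good} if $m(Q)\ge1/A$ and $R(Q)\le A$. By Lemma \ref{hit}, a good cube is hit centrally with probability bounded below.

\begin{lemma}\label{good}
In Phases (PH2), (PH4) and (PH5) there is $A$ such that, for all large $n\in\ell\N$, the number of good cubes of level $n$ is $\gtrsim n^{-3/2}e^{n\vartheta}$. The good cubes of all levels can be divided into at most $A^3$ families, each consisting of cubes with disjoint interiors.
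\end{lemma}
\begin{proof}
Let $\Omega_n^*$ be the set in \eqref{three}. Suppose that $\bb=\bb'b\bb''\in\Omega^*_n$, and let $j\ge1$ be the integer with $j-1\le X(\bb')+y_0<j$. Then $\Delta^\pm(\bb')\lesssim j$ and $\Delta^\pm(\bb'')\lesssim j+|b|$. For small $\eps$, \eqref{weights} and \eqref{two} give
\[
\sum_{\bb\in\Omega^*_n}\omega(\bb)\Xi(\bb)^\eps\lesssim\sum_b\omega(b)e^{\eps C_1|b|}\sum_{j\ge1}e^{-\eps j}\sum_{k+k'=n-|b|}\frac{j^3(j+|b|)^3}{(k+1)^{3/2}(k'+1)^{3/2}}\lesssim n^{-3/2}.
\]
By \eqref{three} and Markov's inequality, $\Xi$ is bounded on a subset of $\Omega_n^*$ of weight $\gtrsim n^{-3/2}$. On $\Omega^*_n$ we have $|X|\le y_0$, and hence $\omega\approx e^{-n\vartheta}$. The first claim now follows from \eqref{Xi}.

Suppose that $Q=J^{(u)}_{\theta'\theta''}$ and its ancestor $Q'=J^{(u)}_{\theta'}$ are both good. Since $m(Q')\le R(Q')\le A$,
\[
1/A\le m(Q)\le m(Q')\,|\mathbf 1_{\{u\}\cdot\theta'}\bM_{\theta''}|\le A\,|\mathbf 1_{\{u\}\cdot\theta'}\bM_{\theta''}|.
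\]
So each good ancestor contributes at least $A^{-2}$ to $R(Q)$, and there are at most $A^3$ of them. Divide the good cubes according to their number of good ancestors.
\end{proof}

\textbf{Phase (PH4).} The bound $\E Y_n\gtrsim n^{-3/2}e^{n\vartheta}$ is immediate from Lemma \ref{good}.

\smallskip
\textbf{Phase (PH2).} Here $\vartheta=P(0)$. By Lemma \ref{good}, the sum of $e^{-n(Q)\vartheta}$ over the good cubes of level at least $n$ is $\gtrsim n^{-1/2}$. By the same lemma and \eqref{kraft}, those inside a given level-$n$ cube contribute $O(e^{-n\vartheta})$. So $\gtrsim n^{-1/2}e^{n\vartheta}$ cubes of level $n$ contain a good cube. Each of them is hit with probability bounded below.

\smallskip
\textbf{Phase (PH5).} Here $e^\vartheta=s_0$. By Lemma \ref{good}, $\PP(Q_k\text{ is good})\gtrsim k^{-3/2}$ for large $k\in\ell\N$. By \eqref{Rbounds}, at most $A^2$ of the cubes $Q_k$ are good. So with probability $\gtrsim n^{-1/2}$ some $Q_k$ with $k\ge n$ is good, and then $R(Q_n)\le A$. Now \eqref{spine} gives $\E Y_n\gtrsim n^{-1/2}s_0^n$. This completes the proof of \eqref{mean}.

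\subsection{Almost sure bounds}
From here on we use only \eqref{mean} and $\vartheta>0$ to prove part (1), so the phases need not be distinguished. Put
\[
Y_{n,k}=\E[Y_n\mid\cF_k].
\]
The point of the next lemma is that it controls the $k$-th increment of these martingales for all $n$ at once.

\begin{lemma}\label{increments}
Almost surely there is $k_0$ such that, for all $n\ge k\ge k_0$,
\[
|Y_{n,k}-Y_{n,k-1}|\le k^{-2}\,Y_{n,k-1}+k^4\,\E Y_{n-k},\qquad |Y_n-Y_{n,n}|\le\tfrac12Y_{n,n}+n.
\]
\end{lemma}
\begin{proof}
For $q\in[0,1]^N$ define
\[
F_k(q)=\sum_{n(Q)=k}\Big(1-\prod_{(w,v)}(1-q_v)\Big),\qquad\bar F_k(q)=\E[F_k(q)\mid\cF_{k-1}],
\]
where the product runs over the pairs with $w\in\cE_k$ and $S_w(J^{(v)})=Q$. Let $q^\theta_v=\PP(J^{(v)}_\theta\text{ is hit})$. By the independence of subtrees,
\[
Y_{n,k}=\sum_{\theta\in\Theta^{n-k}}F_k(q^\theta),\qquad Y_{n,k-1}=\sum_{\theta\in\Theta^{n-k}}\bar F_k(q^\theta),\qquad\E Y_{n-k}=\sum_{\theta\in\Theta^{n-k}}|q^\theta|.
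\]
So for the first inequality it suffices to prove that almost surely, for all large $k$,
\begin{equation}\label{uniform}
|F_k(q)-\bar F_k(q)|\le k^{-2}\bar F_k(q)+k^4|q|\qquad\text{for all }q\in[0,1]^N.
\end{equation}

Write $q=\varrho q'$ with $0<\varrho\le1$ and $\max_vq'_v=1$, and put $G=F_k(\varrho q')/\varrho$ and $\bar G=\E[G\mid\cF_{k-1}]$. Given $\cF_{k-1}$, the variable $G$ is a function of the independent sets $O_w$, $w\in\cE_{k-1}$. Replacing one of them by the empty set decreases $G$ by at most $MN$.

These decrements add up to at most $G$. Indeed, each term of $F_k$ is the probability that at least one of certain independent events, indexed by $w\in\cE_{k-1}$, takes place. Its $w$-th decrement is the probability that only the $w$-th event takes place. Lemma \ref{selfb} therefore gives
\[
\PP\big(|G-\bar G|>k^{-2}\bar G+\tfrac12k^4\big)\le2e^{-ck^2}.
\]

There are at most $NM^k$ pairs $(w,v)$, and
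\[
\frac1\varrho\Big(1-\prod_j(1-\varrho q'_{v_j})\Big)=\sum_jq'_{v_j}\prod_{i<j}(1-\varrho q'_{v_i}).
\]
Hence $G$ and $\bar G$ are $C^k$-Lipschitz functions of $(\varrho,q')$. Take a union bound over a $C^{-k}$-net with $e^{O(k)}$ points, and apply the Borel--Cantelli lemma. Almost surely, for all large $k$, we get $|G-\bar G|\le k^{-2}\bar G+k^4$ at every $(\varrho,q')$. Multiplying by $\varrho\le|q|$ proves \eqref{uniform}.

Given $\cF_n$, the variable $Y_n$ is the size of a union of independent random sets, each with at most $N$ elements. Lemma \ref{selfb} applies again, and shows that the second inequality fails with probability at most $2e^{-cn}$.
\end{proof}

\emph{The upper bound.} Note that $a_{n-k}\le(k+1)^\kappa e^{-k\vartheta}a_n$ and $Y_{n,k}\le M^k\E Y_{n-k}$. Iterating Lemma \ref{increments} gives
\[
Y_{n,n}\lesssim M^{k_0}a_{n-k_0}+\sum_{k\le n}k^4a_{n-k}\lesssim M^{k_0}a_n.
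\]
Hence $\limsup Y_n/a_n<\infty$ almost surely.

\emph{The lower bound.} Since $\prod_{j\ge2}(1-j^{-2})=\frac12$, Lemma \ref{increments} also gives, for $n\ge k\ge k_0$,
\begin{equation}\label{down}
Y_{n,n}\ge\tfrac12Y_{n,k}-\sum_{k<j\le n}j^4\E Y_{n-j}\ge\tfrac12Y_{n,k}-Ck^4\E Y_{n-k}.
\end{equation}

By some fixed rule, select from $\cE_l$ a maximal family of words for which the sets $S_w(J)$ are disjoint. It has $\gtrsim Y_l$ members, because every hit cube is within distance $CL^{-l}$ of one of these sets. Repeat the selection below each selected word. This produces a Galton--Watson process with mean $\gtrsim a_l$, which we call the \emph{separated process}. Since $S_i(J)\subset J$, the sets $S_w(J)$ are disjoint in each of its generations.

Fix $l$ so large that the separated process is supercritical. Let $G_k$ be the number of its words of length $k\in l\N$. Then $Y_{n,k}\ge G_k\E Y_{n-k}$. With positive probability $G_k$ grows exponentially. On this event we may use \eqref{down} with a single $k\ge k_0$ for which $G_k>4Ck^4$, and we obtain $\liminf Y_n/a_n>0$.

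The property $\liminf Y_n/a_n=0$ is inherited, because $a_{n+1}\approx a_n$. By Lemma \ref{zeroone}, $\liminf Y_n/a_n>0$ almost surely on non-extinction.

\subsection{The packing measure}
Assume the hypotheses of part (2), and put $g_n=L^{nD}\phi(L^{-n})$. This sequence is non-decreasing, and $\phi(Lx)\le L^D\phi(x)$ for all $x>0$.

\emph{The series converges.} Take disjoint balls centred in $\Lambda$ with radii at most $L^{-n_0}$. Each contains a hit cube of comparable size and of level at least $n_0$. Let $\mathcal A$ be the resulting family of disjoint cubes. The $\phi$-sum of the packing is
\[
\lesssim\Sigma:=\sum_{Q\in\mathcal A}g_{n(Q)}e^{-n(Q)\vartheta}.
\]
In the next two displays the implied constants are random, but independent of the packing and of $n_0$. In Phase (PH4),
\[
\Sigma\le\sum_{n\ge n_0}g_ne^{-n\vartheta}Y_n\lesssim\sum_{n\ge n_0}g_nn^{-3/2}.
\]
In Phase (PH2), \eqref{kraft} bounds the sum of $e^{-n(Q)\vartheta}$ over the cubes of $\mathcal A$ of level at least $n$ by $Ce^{-n\vartheta}Y_n$. Summation by parts then gives
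\[
\Sigma\lesssim g_{n_0}n_0^{-1/2}+\sum_{n>n_0}(g_n-g_{n-1})n^{-1/2}\lesssim\sum_{n\ge n_0}g_nn^{-3/2}.
\]
Letting $n_0\to\infty$, we get $\mathcal P^\phi(\Lambda)\le\mathcal P_0^\phi(\Lambda)=0$.

\emph{The series diverges.} Since $g_n$ is monotone, the series also diverges along $\ell\N$. By Lemma \ref{good} there is a deterministic family $\mathcal A$ of good cubes with disjoint interiors such that
\[
\sum_{Q\in\mathcal A}\phi(L^{-n(Q)})=\infty.
\]
Each of them is hit centrally with probability at least $c$. So, for any finite subfamily, with probability at least $c/2$ the centrally hit cubes carry a proportion at least $c/2$ of its sum. It follows that the sum over the centrally hit cubes of $\mathcal A$ is infinite with probability at least $c/2$.

These cubes contain disjoint balls of comparable size centred in $\Lambda$, and there are finitely many of each level. Hence $\mathcal P^\phi_0(\Lambda)=\infty$ with positive probability. Finiteness of $\mathcal P_0^\phi$ is inherited, so this holds almost surely on non-extinction.

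Apply this to the subtree of every surviving word. Almost surely, every non-empty relatively open subset of $\Lambda$ has infinite premeasure. If $\Lambda$ were $\sigma$-finite for $\mathcal P^\phi$, it would be a countable union of sets of finite premeasure. Their closures would also have finite premeasure. By Baire's theorem one of the closures would contain a non-empty relatively open subset of $\Lambda$, a contradiction.

\subsection{Conclusion of the proof of Theorem \ref{main}}
By \eqref{YN}, the estimate of $\E\,\cN_\delta(\Lambda)$ is \eqref{mean}, and \eqref{cover} follows from the almost sure bounds on $Y_n/a_n$. Part (2) was proved above.

It remains to check \eqref{dimformula}. By \eqref{cover}, $\dimH\Lambda\le\dimP\Lambda\le\dimB\Lambda=D$. The limit set of the separated process lies in $\Lambda$. It is bi-Lipschitz equivalent to the boundary of its tree, where rays that split in generation $j$ are at distance $L^{-lj}$. By Hawkes's theorem \cite{Haw}, this boundary, when non-empty, almost surely has dimension equal to the logarithm of the mean offspring divided by $l\log L$. So $\dimH\Lambda\ge\log(ca_l)/(l\log L)$ with positive probability, and by Lemma \ref{zeroone} almost surely on non-extinction. Let $l\to\infty$. \qed

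\subsection{Proof of Proposition \ref{nolimit}}
Let $B\ge2$ be an integer and $L=B+1$. Take $B$ copies of the map $x/L$, always retained, and the maps $x/L+i$, $1\le i\le B$, retained independently with probability $1/B$. There is one type, and the expectation matrices are the numbers $B,1/B,\dots,1/B$. Thus
\[
P(t)=\log(B^t+B^{1-t}),\qquad\tau=\tfrac12,\qquad a_n=(n+1)^{-3/2}(2\sqrt B)^n.
\]
Every retained word survives, and $Y_n/3\le\cN_{L^{1-n}}(\Lambda)\le Y_n$. In this proof all constants are independent of $B$.

Along the ancestors of a cube, $\log_Bm$ is a path $W_0=0,W_1,\dots,W_n$ with steps $\pm1$. Each path corresponds to $B^{(n-W_n)/2}$ cubes. Let $\Delta=W_n-2\min_kW_k$. For simple random walk, the classical form of \eqref{two} is $\mathbf P(\Delta\le j)\lesssim(j+1)^3n^{-3/2}$. If $n$ is odd, then $\Delta\ge1$, and Lemma \ref{hit} gives
\[
\E Y_n\le(2\sqrt B)^n\,\mathbf EB^{-\Delta/2}\lesssim B^{-1/2}a_n.
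\]

If $n$ is even, there are $\approx2^nn^{-3/2}$ non-negative paths with $W_n=0$. As in Lemma \ref{good}, at least half of them have $\sum_k2^{-W_k}\le C$. These give at least $ca_n$ cubes with $m(Q)=1$ and $R(Q)=\sum_kB^{-W_k}\le C$. Since retentions are independent, the proof of Lemma \ref{hit} shows that each is hit with probability at least $1/C$. Hence $\PP(Y_n\ge ca_n)\ge c$ for even $n$.

A limit in distribution of $\cN_{L^{1-n}}(\Lambda)/a_n$ would thus have mean at least $c$ and, by Fatou's lemma, at most $CB^{-1/2}$. This is impossible for large $B$. Since $a_{n+1}/a_n$ converges, the proposition follows. \qed

\appendix
\section{Packing measures}\label{app:pack}
The premeasure $\mathcal P^\phi_0(E)$ is the limit, as $\delta\to0$, of the supremum of $\sum_i\phi(2r_i)$ over disjoint closed balls with centres in $E$ and radii $r_i\le\delta$. The packing measure is
\[
\mathcal P^\phi(E)=\inf\Big\{\sum_j\mathcal P_0^\phi(E_j):\ E=\bigcup_{j\ge1}E_j\Big\}.
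\]
If $\phi(2x)\lesssim\phi(x)$, then finiteness of $\mathcal P_0^\phi$ is preserved by similarities and by taking closures.

\section{Inherited properties}
A property of labelled trees is \emph{inherited} if all finite trees have it, and it passes from a tree to the subtrees of the children of its root.
\begin{lemma}[{\cite[Proposition 5.6]{LP}}]\label{zeroone}
Conditioned on non-extinction, a supercritical Galton--Watson tree has a given inherited property with probability $0$ or $1$.
\end{lemma}

\section{A concentration inequality}
\begin{lemma}\label{selfb}
Let $G\ge0$ be a function of finitely many independent random variables. Suppose that there are functions $G_i$, not depending on the $i$-th variable, with $0\le G-G_i\le b$ and $\sum_i(G-G_i)\le G$. Then for $0<\eps\le1$ and $y>0$,
\[
\PP(|G-\E G|>\eps\E G+y)\le2e^{-\eps y/(3b)}.
\]
\end{lemma}
\begin{proof}
We may take $b=1$. The inequality of Boucheron, Lugosi and Massart \cite{BLM} for such functions gives $\PP(|G-\E G|\ge x)\le2\exp(-x^2/(2\E G+2x/3))$. Put $x=\eps\E G+y$ and use $\E G\le x/\eps$.
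\end{proof}

\section{A ballot estimate for martingales}
\begin{lemma}\label{ballot}
Let $(U_j)_{j\le m}$ be a martingale with $U_0=y\ge0$. Suppose that each increment $\xi$ satisfies $\E\xi^2\ge1$ and $\E e^{c|\xi|}\le C$, conditionally on the past. Then $\PP(\min_{j\le m}U_j\ge0)\lesssim(1+y)m^{-1/2}$.
\end{lemma}
\begin{proof}
Let $f(x)=x_++\sqrt{x_+}$. Use Taylor's formula on $\{|\xi|\le x/2\}$ and the exponential moment elsewhere. For $x$ at least some constant $x_0$, this gives
\[
\E f(x+\xi)\le f(x)-c'x^{-3/2}+O(e^{-c'x})\le f(x),
\]
conditionally on the past. Replace $U$ by $U+x_0$, and put $h=\sqrt m$. We may assume that $h>y+x_0$. Let $T$ be the minimum of $m$ and the first exit time from $[x_0,h)$. Then $f(U_{j\wedge T})$ is a supermartingale, so $\E(U_T)_+\lesssim1+y$.

Let $\xi^*$ be the largest absolute increment up to time $T$. The fourth moments of the increments are bounded, so $\E(\xi^*)^2\lesssim(\E T)^{1/2}$. Also $U_T^2\lesssim h(U_T)_++(\xi^*)^2$. Therefore
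\[
\E T\le\E U_T^2\lesssim h(1+y)+(\E T)^{1/2},
\]
whence $\E T\lesssim h(1+y)$. The probability in question is at most
\[
\PP(T=m)+\PP(U_T\ge h)\lesssim\frac{h(1+y)}m+\frac{1+y}h.\qedhere
\]
\end{proof}

\end{document}
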